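\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\GG}{{\mathbb G}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\Q}{{\mathscr Q}}
\renewcommand{\H}{{\mathscr H}}
\renewcommand{\L}{{\mathscr L}}
\newcommand{\htens}{\mathbin{\bar\otimes}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\bet}{\beta^{(2)}}
\newcommand{\hh}{H^{(2)}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pol}{Pol}
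\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Invariance of $L^2$-Betti numbers]{$L^2$-Betti numbers under quantum isomorphism and quantum measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Gaboriau's proportionality theorem to arbitrary tracial $*$-algebras: the Connes--Shlyakhtenko $L^2$-Betti numbers are proportional under every discrete tracial coupling. For compact quantum groups with tracial Haar state the coupling need not respect the traces. Hence their $L^2$-Betti numbers are proportional under quantum measure equivalence, and depend only on the $*$-algebra of matrix coefficients, even up to quantum isomorphism. For a finitely generated group, all $L^2$-Betti numbers are determined by the numbers of homomorphisms from planar graphs to a Cayley graph. For residually finite groups they are invariants of the complex group algebra without its involution.
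\end{abstract}

\maketitle

\section{Introduction and definitions}

D.~Gaboriau proved in \cite{Ga} that measure equivalent groups have proportional $L^2$-Betti numbers. In search of an analogue for von Neumann algebras, A.~Connes and D.~Shlyakhtenko \cite{CS} considered a \emph{tracial $*$-algebra}, that is, a weakly dense unital $*$-subalgebra $A$ of a von Neumann algebra $\M_A$ with a faithful normal tracial state, and put
\[
\bet_n(A)=\dim\Tor_n^{A^e}(\M_A\htens\M_A^\op,A),\qquad A^e=A\odot A^\op .
\]
Here $\dim$ is W.~L\"uck's dimension function \cite{Lu}. For a compact quantum group $\GG$ with tracial Haar state $h$ and Hopf $*$-algebra of matrix coefficients $A=\Pol(\GG)$, D.~Kyed \cite{Ky} defined
\[
\hh_n(\GG)=\Tor_n^A(\M_A,\CC),\qquad \bet_n(\GG)=\dim\hh_n(\GG),
\]
and showed that $\bet_n(\GG)=\bet_n(A)$. For $A=\CC\Gamma$ these are the $L^2$-Betti numbers of the group $\Gamma$.

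The hope behind these definitions was that the numbers depend on far less than the group structure, ideally only on $\M_A$. That fails, since the free group factors are isomorphic \cite{OA}. So the question is which operator algebraic equivalences do preserve them. We give a sufficient condition, valid in all degrees and without finiteness assumptions.

\begin{defi}\label{coupling}
A coupling of tracial $*$-algebras $A$ and $B$ consists of a von Neumann algebra $\C$ with a faithful normal tracial state $\tau$, non-zero projections $p,q\in\C$, and unital $*$-homomorphisms
\[
\eta\colon B^\op\to p(\C\htens\M_A^\op)p,\qquad \theta\colon A\to q(\C\htens\M_B)q .
\]
The ring $R=\C\odot B\odot A^\op$ acts on $\H_A=L^2(\C\htens\M_A^\op)p$ and on $\H_B=L^2(\C\htens\M_B)q$. The element $c\otimes b\otimes a^\op$ acts by
\[
v\mapsto (c\otimes a^\op)\,v\,\eta(b^\op)\quad\text{and}\quad v\mapsto(c\otimes b)\,v\,\theta(a),
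\]
respectively. The coupling is discrete if there are $R$-submodules
\[
\C p\odot A^\op\subseteq\E_A\subseteq\H_A,\qquad \C q\odot B\subseteq\E_B\subseteq\H_B
\]
such that $\E_A\simeq\E_B$ as $R$-modules, while $\E_A/(\C p\odot A^\op)$ and $\E_B/(\C q\odot B)$ have dimension zero over $\C$. It is tracial if $\eta$ and $\theta$ preserve the normalized traces.
\end{defi}

Discreteness generalizes the fact that an orbit equivalence cocycle takes finitely many values outside a set of small measure. It is not an integrability condition.

\begin{thm}\label{main}
Suppose $A$ and $B$ have a discrete coupling, and that one of the following holds:
\begin{itemize}
\item[(i)] the coupling is tracial;
\item[(ii)] $A=\Pol(\GG)$ and $B=\Pol(\HH)$, with their Haar traces.
\end{itemize}
Then $\tau(q)\,\bet_n(A)=\tau(p)\,\bet_n(B)$ for all $n\in\NN_0$.
\end{thm}

The simplest discrete couplings are isomorphisms with non-commuting coefficients. The next definition is modelled on the one for graphs and finite dimensional algebras \cite{MR,MRV}.

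\begin{defi}\label{qiso}
A quantum isomorphism from $A$ to $B$, over $\C$ as above, is a unital $*$-homomorphism $\theta\colon A\to\C\odot B$ such that
\[
\Phi\colon\C\odot A^\op\to\C\odot B,\qquad c\otimes a^\op\mapsto (c\otimes 1)\theta(a),
\]
is bijective and $\eta(b^\op):=\Phi^{-1}(1\otimes b)$ is $*$-preserving.
\end{defi}

For $\C=\CC$ this is a $*$-isomorphism. No compatibility with the traces is required.

\begin{prop}\label{qiso-discrete}
A quantum isomorphism is a discrete coupling with $p=q=1$, $\E_A=\C\odot A^\op$ and $\E_B=\C\odot B$.
\end{prop}
\begin{proof}
The map $\Phi$ is $\C\odot A^\op$-linear. Left multiplication by $b$ on $\C\odot B$ therefore corresponds to an endomorphism of the left regular module $\C\odot A^\op$. This endomorphism is right multiplication by the image of $1$, which is $\eta(b^\op)$. Hence $\eta$ is multiplicative and $\Phi$ is $R$-linear.
\end{proof}

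Theorem \ref{main} has the following consequences for compact quantum groups with tracial Haar state, and for groups.
\begin{itemize}
\item The numbers $\bet_n(\GG)$ depend only on the $*$-algebra $\Pol(\GG)$, up to quantum isomorphism. Neither the comultiplication nor the Haar state is needed. Under a finiteness assumption the same holds for the Novikov--Shubin invariants (Theorem \ref{homology}).
\item Gaboriau's theorem holds for quantum groups, and for couplings given by non-commutative measure spaces (Theorem \ref{ME}).
\item Groups with quantum isomorphic Cayley graphs have the same $L^2$-Betti numbers (Theorem \ref{graphs}). These numbers are thus determined by counting homomorphisms from planar graphs, although they are not even quasi-isometry invariants.
\end{itemize}
We also remove the involution for residually finite groups (Theorem \ref{morita}). These results fall short of the original aim of the theory: they do not distinguish any von Neumann algebras. Section \ref{limits} shows that the hypotheses cannot simply be dropped.

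Several of the ideas have predecessors. Working modulo modules of dimension zero is the method of R.~Sauer \cite{Sa} and A.~Thom \cite{Th} in their proofs of Gaboriau's theorem. Non-commutative couplings of groups and of von Neumann algebras were introduced by I.~Ishan, J.~Peterson and L.~Ruth \cite{IPR}. The closest invariance results concern lattices in locally compact groups \cite{KPV}, quasi-regular inclusions \cite{PSV}, and monoidally equivalent quantum groups \cite{KRVV}. Our main device is to take the two legs of the coefficient algebra from the two different algebras. This produces a single homology module whose dimension can be computed from either side.

The paper is organized as follows. Section \ref{proof} contains the proof of Theorem \ref{main}. Section \ref{measure} treats measure equivalence and Section \ref{cayley} treats Cayley graphs. Section \ref{involution} concerns group algebras without involution, and Section \ref{limits} discusses the hypotheses.

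\medskip
\noindent\emph{Notation.} Algebraic tensor products are denoted $\odot$ and von Neumann algebraic ones $\htens$. All compact quantum groups have tracial Haar state, so the antipode $S$ is a $*$-anti-automorphism preserving $h$. We use Sweedler's notation. Hochschild homology is $H_n(B,X)=\Tor_n^{B^e}(X,B)$.

\section{The proportionality theorem}\label{proof}

\subsection{Modules of dimension zero}
Let $\N$ be a von Neumann algebra with a faithful normal tracial state $\tau$. We use the following facts from \cite[Ch.~6]{Lu} and \cite{Sa}.
\begin{itemize}
\item[(D1)] The dimension is additive on short exact sequences and continuous along directed unions.
\item[(D2)] A module $Z$ has dimension zero if for all $z\in Z$ and $\varepsilon>0$ there is a projection $f$ with $\tau(f)>1-\varepsilon$ and $fz=0$. This applies to $L^2(\N)p/\N p$.
\item[(D3)] If $\Q\to p\N p$ is a unital normal $*$-homomorphism preserving the normalized traces, then $\N p\odot_\Q-$ is exact and multiplies dimensions by $\tau(p)$.
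\end{itemize}
The case $p\ne1$ of (D3) follows from the unital case applied to $\Q\oplus\CC(1-p)$. A \emph{dimension isomorphism} is a map whose kernel and cokernel have dimension zero.

\begin{obs}\label{hoch}
Let $X$ be a left $\N$-module with a commuting $B$-bimodule structure. The terms of its Hochschild complex are direct sums of copies of $X$. So if $\dim X=0$, then $\dim H_n(B,X)=0$ for all $n$. By the long exact sequence, a dimension isomorphism of such bimodules induces dimension isomorphisms in Hochschild homology.
\end{obs}

\begin{lem}\label{null}
Let $\C\subseteq\N$ be a von Neumann subalgebra, and let $D\to\N$ be a unital algebra homomorphism whose image commutes with $\C$. If $Z$ is a $\C\odot D$-module with $\dim_\C Z=0$, then $\dim_\N\Tor_j^{\C\odot D}(\N,Z)=0$ for all $j$.
\end{lem}
\begin{proof}
Consider the bar resolution $Z_k=D\odot D^{\odot k}\odot Z$ of $Z$ over $D$. Letting $\C$ act on the last factor makes it a resolution by $\C\odot D$-modules, and $Z_k$ is induced from the $\C$-module $D^{\odot k}\odot Z$. Since $\C\odot D$ is free over $\C$ and $\N$ is flat over $\C$,
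\[
\Tor_i^{\C\odot D}(\N,Z_k)=\Tor_i^\C(\N,D^{\odot k}\odot Z)=0\qquad (i>0).
\]
Hence $\N\odot_{\C\odot D}Z_\bullet$ computes $\Tor^{\C\odot D}_*(\N,Z)$. Its terms are direct sums of copies of $\N\odot_\C Z$, which has dimension zero by (D3).
\end{proof}

\subsection{Changing one leg}
Let $B=\Pol(\HH)$, and define the $*$-homomorphism
\[
\delta\colon B\to B^e,\qquad\delta(b)=b_{(1)}\otimes (Sb_{(2)})^\op .
\]
It is a standard fact about Hopf algebras with bijective antipode that $B^e$ is free as a right $B$-module via $\delta$, and that $B^e\odot_B\CC\simeq B$. Thus
\begin{equation}\label{ft}
H_n(B,X)\simeq\Tor_n^B(X,\CC)
\end{equation}
naturally in the right $B^e$-module $X$. The next lemma is a form of Fell absorption. When both legs are regular it is the argument of \cite{Ky}.

\begin{lem}\label{fell}
Let $\pi_1\colon B\to p\N p$ and $\pi_2\colon B^\op\to p\N p$ be commuting unital $*$-homomorphisms. Suppose that the normalized trace of $\pi_1(b)\pi_2(b'^\op)$ is $\tau_1(b)\tau_2(b')$, for states $\tau_1,\tau_2$ on $B$. Assume one of the following:
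\begin{itemize}
\item[(i)] both $\tau_1$ and $\tau_2$ are the given trace of $B$;
\item[(ii)] $B=\Pol(\HH)$ and one of $\tau_1,\tau_2$ is the Haar state.
\end{itemize}
Then $\dim_\N H_n(B,\N p)=\tau(p)\bet_n(B)$. In case (ii) there is moreover a trace-preserving embedding $\M_B\to p\N p$ for which
\begin{equation}\label{induced}
H_n(B,\N p)\simeq\N p\odot_{\M_B}\hh_n(\HH).
\end{equation}
\end{lem}
\begin{proof}
In case (i), $\pi_1\cdot\pi_2$ preserves the trace, so it extends normally to $\M_B\htens\M_B^\op$. Now apply (D3).

In case (ii), consider the $*$-homomorphism $\varphi=(\pi_1\cdot\pi_2)\circ\delta$. The normalized trace of $\varphi(b)$ is
\[
\tau_1(b_{(1)})\,\tau_2(Sb_{(2)})=h(b),
\]
by left or right invariance of $h=h\circ S$. So $\varphi$ extends to a normal embedding of $\M_B$. Then \eqref{ft} and (D3) give \eqref{induced} and the dimension formula.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
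Write $\E$ for the $R$-module $\E_A\simeq\E_B$, and put
\[
\N=\C\htens\M_B\htens\M_A^\op\supseteq R .
\]
We shall prove that
\begin{equation}\label{half}
\dim_\N\Tor_n^R(\N,\E)=\tau(p)\,\bet_n(B).
\end{equation}
Definition \ref{coupling} is symmetric under exchanging $(B,p)$ with $(A^\op,q)$, and this exchange does not alter the left-hand side. The same argument therefore shows that the left-hand side equals $\tau(q)\bet_n(A)$, which proves the theorem.

Put $T=\C\odot A^\op$, so that $R=T\odot B$. Each $\Tor_j^T(\N,\E)$ is a $B$-bimodule, with the right action coming from $\N$ and the left action from $\E$. There is a spectral sequence of left $\N$-modules \cite[Ch.~XVI]{CE}
\begin{equation}\label{ss}
E^2_{ij}=H_i\big(B,\Tor_j^T(\N,\E)\big)\ \Longrightarrow\ \Tor_{i+j}^R(\N,\E).
\end{equation}
The submodule $Tp=\C p\odot A^\op$ of $\E=\E_A$ is projective over $T$, and $\dim_\C(\E/Tp)=0$. Lemma \ref{null} and the long exact sequence show that $\Tor_j^T(\N,\E)$ has dimension zero for $j>0$. They also show that
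\[
\iota\colon\N p=\N\odot_TTp\longrightarrow\N\odot_T\E
\]
is a dimension isomorphism. By Observation \ref{hoch}, all rows of \eqref{ss} except $j=0$ have dimension zero. Thus
\[
\dim\Tor_n^R(\N,\E)=\dim H_n(B,\N\odot_T\E).
\]

The map $\iota$ need not respect the left action of $B$, because $Tp$ need not be $B$-invariant. We therefore map in the opposite direction. Since $\E\subseteq\H_A\subseteq L^2(\N)p$, multiplication defines
\[
\mu\colon\N\odot_T\E\to L^2(\N)p,\qquad\mu(x\otimes v)=xv .
\]
Let $B^e$ act on $L^2(\N)p$ by right multiplication through the commuting $*$-homomorphisms
\[
\pi_1(b)=p\otimes b\otimes1,\qquad\pi_2(b^\op)=\eta(b^\op).
\]
Then $\mu$ is $B^e$-linear, because $\M_B$ commutes with $\C\htens\M_A^\op$. The composition $\mu\iota$ is the inclusion $\N p\subseteq L^2(\N)p$. This inclusion is $B^e$-linear, and is a dimension isomorphism by (D2). Hence $\mu$ is a dimension isomorphism too. Two applications of Observation \ref{hoch} give
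\[
\dim H_n(B,\N\odot_T\E)=\dim H_n(B,L^2(\N)p)=\dim H_n(B,\N p).
\]

Finally, $\pi_1$ and $\pi_2$ take values in different tensor factors of $p\N p$, so the trace factorizes as Lemma \ref{fell} requires. The state $\tau_1$ is the given trace of $B$. So is $\tau_2$ if the coupling is tracial. In either case of the theorem, Lemma \ref{fell} yields \eqref{half}.\qed

\subsection{The $L^2$-homology under a quantum isomorphism}
For quantum isomorphisms nothing of dimension zero has to be discarded. Say that $\GG$ is of type $FP_n$ if the $\Pol(\GG)$-module $\CC$ has a free resolution which is finitely generated in degrees at most $n$.

\begin{thm}\label{homology}
Suppose that $A=\Pol(\GG)$ and $B=\Pol(\HH)$ are quantum isomorphic as $*$-algebras. Then there are trace-preserving embeddings of $\M_A$ and $\M_B$ into one finite von Neumann algebra $\N$ such that
\[
\N\odot_{\M_A}\hh_n(\GG)\simeq\N\odot_{\M_B}\hh_n(\HH)\qquad\text{for all }n\in\NN_0.
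\]
In particular $\bet_n(\GG)=\bet_n(\HH)$. Moreover, $\GG$ is of type $FP_{n+1}$ if and only if $\HH$ is, and in that case $\hh_n(\GG)$ and $\hh_n(\HH)$ have the same Novikov--Shubin invariant.
\end{thm}
\begin{proof}
Keep the notation above, with $\E=T$. Map $B^e$ to $R$ by $b\otimes b'^\op\mapsto b\cdot\eta(b'^\op)$. The map $\Phi$ identifies the $B$-module $T$ with the free module $\C\odot B$. Hence $R=B\odot T$ is free as a right $B^e$-module, and
\[
\E\simeq R\odot_{B^e}B\simeq R\odot_B\CC .
\]
In the last term $R$ is a free right $B$-module via $\delta$. Consequently $\Tor_n^R(\N,\E)\simeq H_n(B,\N)$, which equals $\N\odot_{\M_B}\hh_n(\HH)$ by \eqref{induced}. The same holds with $A$ in place of $B$, and this proves the first claim.

Since $R$ is free and non-zero over $B$, a $B$-module $Z$ is finitely generated if and only if $R\odot_BZ$ is. Applying this to successive syzygies, and using Schanuel's lemma, we see that $\HH$ is of type $FP_{n+1}$ if and only if the $R$-module $\E$ is. The same is true of $\GG$.

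In that case the two homology modules are finitely presented \cite[Ch.~6]{Lu}. The Novikov--Shubin invariant of a finitely presented module is read off from the spectral density function of a presentation matrix \cite{Lu97}. This function is unchanged by a trace-preserving embedding.
\end{proof}

\section{Measure equivalence of quantum groups}\label{measure}

Let $A=\Pol(\GG)$ and $B=\Pol(\HH)$. Suppose that the discrete dual of $\GG\times\HH$ acts on a von Neumann algebra $\M$, preserving a faithful normal semifinite trace $\Tr$. The crossed product $\Q$ contains $\M$ and commuting copies of $A$ and $B$, and it carries the dual trace, again denoted $\Tr$.

Let $u^\alpha$ run through the irreducible unitary corepresentations of $\GG$, with dimensions $d_\alpha$. Suppose that $p\in\M$ is a projection with $pap=h(a)p$ for all $a\in A$. By the orthogonality relations, the elements
\begin{equation}\label{pi}
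\sqrt{d_\alpha}\;p\,u^\alpha_{ij}
\end{equation}
are partial isometries with range projection $p$ and mutually orthogonal initial projections. Put
\[
p_\alpha=d_\alpha\sum_{i,j}(u^\alpha_{ij})^*\,p\,u_{ij}^\alpha,\qquad p_F=\sum_{\alpha\in F}p_\alpha\quad(F\text{ finite}).
\]
We call $p$ a \emph{fundamental domain} for $\GG$ if $\Tr(p)<\infty$ and $\sum_\alpha p_\alpha=1$. For a discrete group the $p_\alpha$ are the translates of $p$, and this is the notion used in \cite{IPR}.

\begin{defi}\label{qme}
The duals of $\GG$ and $\HH$ are measure equivalent if there is such an action with fundamental domains $p$ for $\GG$ and $q$ for $\HH$, such that for all $\alpha$ and $\beta$
\[
\bigvee_F\,(p_\alpha\wedge q_F)=p_\alpha,\qquad\bigvee_F\,(q_\beta\wedge p_F)=q_\beta .
\]
\end{defi}

The condition is automatic if every $p_\alpha$ commutes with every $q_\beta$. For groups acting on a commutative $\M$ the definition is therefore Gromov's, and the next theorem specializes to that of Gaboriau.

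\begin{thm}\label{ME}
In the situation of Definition \ref{qme},
\[
\frac{\bet_n(\GG)}{\Tr(p)}=\frac{\bet_n(\HH)}{\Tr(q)}\qquad\text{for all }n\in\NN_0 .
\]
\end{thm}
\begin{proof}
Put $e=p\vee q$ and normalize the trace so that $\Tr(e)=1$. Let $\C=e\Q e$ and $\H=eL^2(\Q)$. Then $\H$ is an $R$-module by
\[
(c\otimes b\otimes a^\op)v=c\,v\,a\,S(b).
\]
The map $cp\otimes a^\op\mapsto cpa$ is isometric because $pap=h(a)p$. It has dense range because $\sum p_\alpha=1$. It therefore identifies $\H_A$ with $\H$. The action of $B$ commutes with $\C\htens\M_A^\op$, so it is right multiplication by a $*$-homomorphism $\eta$ as in Definition \ref{coupling}. In the same way, $cq\otimes b\mapsto cqS(b)$ identifies $\H_B$ with $\H$ and defines $\theta$. We have a coupling, and must show that it is discrete.

For a $\C$-submodule $X\subseteq\H$, let $\overline X$ consist of the vectors $v$ such that $fv\in X$ for projections $f\in\C$ of trace arbitrarily close to $1$. Taking infima of projections shows that $\overline X$ is closed under addition and that $\overline{\overline X}=\overline X$. It is also a $\C$-module. Indeed, suppose $fv\in X$ and $c\in\C$, and let $e-f'$ be the range projection of $c(e-f)$. Then $\Tr(f')\ge\Tr(f)$ and $f'cv=f'cfv\in X$. By (D2), $\overline X/X$ has dimension zero.

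Put $X_A=\C pA$ and $X_B=\C qB$. Then $\overline{X_A}$ is invariant under $A$, and $\overline{X_B}$ is invariant under $B$. It suffices to show that these two modules coincide, since they then form an $R$-module which serves as both $\E_A$ and $\E_B$.

Let $v$ be one of the partial isometries \eqref{pi}, so that $vv^*=p$ and $v^*v\le p_\alpha$. Put $r=v^*v\wedge q_F$. By the parallelogram law for projections,
\[
\Tr(v^*v-r)\le\Tr(p_\alpha-p_\alpha\wedge q_F),
\]
and the right-hand side tends to $0$ as $F$ grows. So the trace of the projection $f=e-p+vrv^*$ tends to $1$. Now $q_F$ is a finite sum of elements $b^*qb$ with $b\in B$. Therefore
\[
fv=vr=vr\,q_F=\sum_b\,(vrb^*q)\,qb\in X_B .
\]
The elements \eqref{pi} generate $X_A$ over $\C$, so $X_A\subseteq\overline{X_B}$. By symmetry $\overline{X_A}=\overline{X_B}$, and Theorem \ref{main}(ii) applies.
\end{proof}

\section{Quantum isomorphic Cayley graphs}\label{cayley}

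Two connected locally finite graphs $X$ and $Y$ are \emph{quantum isomorphic} if there are projections $(u_{xy})_{x\in X,y\in Y}$ on a non-zero Hilbert space with the following properties: every row and every column sums to $1$, and the matrix $u$ intertwines the adjacency matrices.

For vertex transitive graphs, L.~Rollier and S.~Vaes \cite{RV} proved that this holds if and only if every finite connected planar graph with a base point has the same number of pointed homomorphisms to $X$ as to $Y$. Their result extends a theorem of L.~Man\v{c}inska and D.~Roberson \cite{MR} on finite graphs.

\begin{thm}\label{graphs}
Let $\Gamma$ and $\Lambda$ be finitely generated groups with quantum isomorphic Cayley graphs. Then $\CC\Gamma$ and $\CC\Lambda$ are quantum isomorphic. In particular
\[
\bet_n(\Gamma)=\bet_n(\Lambda)\qquad\text{for all }n\in\NN_0,
\]
and the other conclusions of Theorem \ref{homology} hold as well.
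\end{thm}

If the graphs are isomorphic, the two groups are lattices of equal covolume in the automorphism group, and the equality follows from \cite{Ga}. In the quantum case the $u_{xy}$ do not commute, so there is no map between simplices, and no trace is given in advance. We need two lemmas.

Let $|\cdot|$ denote word length. Let $C(\Gamma,\Lambda)$ be the universal unital $*$-algebra with generators $w_{gl}$, for $g\in\Gamma$ and $l\in\Lambda$, and relations
\begin{gather}
w_{gl}=0\ \text{ if }|g|\ne|l|,\qquad w_{ee}=1,\qquad w_{gl}^*=w_{g^{-1}l^{-1}},\label{r1}\\
\sum_{l_1l_2=l}w_{g_1l_1}w_{g_2l_2}=w_{g_1g_2,\,l},\qquad\sum_{g_1g_2=g}w_{g_1l_1}w_{g_2l_2}=w_{g,\,l_1l_2}.\label{r2}
\end{gather}
All the sums are finite. Taking $l=e$ and $g=e$ in \eqref{r2} shows that the matrix $w^{(k)}=(w_{gl})_{|g|=|l|=k}$ is unitary. By \eqref{r1}, so is its entrywise adjoint $\overline{w^{(k)}}$.

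\begin{lem}\label{state}
If the Cayley graphs are quantum isomorphic, then $C(\Gamma,\Lambda)$ has a non-zero $*$-representation on a Hilbert space.
\end{lem}
\begin{proof}
Let $u_{xy}$ act on $K$, and let $a_X,a_Y$ be the adjacency matrices. Multiply the $(x,y')$ entry of $a_X^ku=ua_Y^k$ by $u_{xy}$ on the left and by $u_{x'y'}$ on the right. This gives
\[
\big((a_X^k)_{xx'}-(a_Y^k)_{yy'}\big)\,u_{xy}u_{x'y'}=0 .
\]
So $u_{xy}u_{x'y'}=0$ unless $d(x,x')=d(y,y')$. On $\bigoplus_{x,y}u_{xy}K$ define
\[
(w_{gl}\xi)_{x,y}=u_{xy}\,\xi_{xg,\,yl}.
\]
The relations \eqref{r1} hold, because $d(x,xg)=|g|$ and $d(y,yl)=|l|$. Furthermore,
\[
\sum_{l_1l_2=l}(w_{g_1l_1}w_{g_2l_2}\xi)_{x,y}=u_{xy}\sum_{l_1}u_{xg_1,\,yl_1}\,\xi_{xg_1g_2,\,yl}=(w_{g_1g_2,\,l}\,\xi)_{x,y},
\]
since the rows of $u$ sum to $1$. The other relation in \eqref{r2} follows in the same way from the columns.
\end{proof}

The next lemma is an instance of the fact that linking algebras between quantum groups of Kac type are tracial \cite{BDV,BCE}. We include a direct proof.

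\begin{lem}\label{trace}
If $C(\Gamma,\Lambda)$ has a state, then it has a tracial state.
\end{lem}
\begin{proof}
For any three groups with finite symmetric generating sets, the formula $w_{gk}\mapsto\sum_lw_{gl}\otimes w_{lk}$ respects \eqref{r1} and \eqref{r2}. It defines $*$-homomorphisms
\[
\Delta\colon C(\Gamma_1,\Gamma_3)\to C(\Gamma_1,\Gamma_2)\odot C(\Gamma_2,\Gamma_3).
\]
Likewise $w_{gl}\mapsto w_{l^{-1}g^{-1}}$ defines an anti-isomorphism $C(\Gamma,\Lambda)\to C(\Lambda,\Gamma)$. In particular $C(\Lambda,\Gamma)\neq0$. Also, $C(\Gamma,\Gamma)$ is a Hopf $*$-algebra with involutive antipode, generated by the coefficients of unitary corepresentations. It is therefore of the form $\Pol(\GG)$, with a tracial Haar state $h$. Given a state $\phi$ on $C(\Gamma,\Lambda)$, we consider the state $\tau=(h\otimes\phi)\Delta$.

Let $W$ be a tensor product of matrices $w^{(k)}$ over $C(\Gamma,\Lambda)$. Let $U$ and $W'$ be the corresponding products over $C(\Gamma,\Gamma)$ and $C(\Lambda,\Gamma)$. Applying states entrywise, put $P=h(U)$. Then $PU=P$ and $\tau(W)=P\phi(W)$. Applying $\Delta$ to $PU=P$ gives
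\[
PW_{12}=P\,(W'_{13})^*.
\]
The entries on the left lie in $C(\Gamma,\Lambda)\otimes1$, and those on the right lie in $1\otimes C(\Lambda,\Gamma)$. So $PW$ is a scalar matrix, and $\tau(W)=PW$.

Now let $V_1,V_2$ be two such tensor products. Let $W$ have entries $(V_1)_{ab}(V_2)_{cd}$, and let $\widetilde W$ have entries $(V_2)_{cd}(V_1)_{ab}$, both indexed by $((a,c),(b,d))$. Since $h$ is a trace, the same $P$ belongs to both. Thus $\tau(W)=PW$ and $\tau(\widetilde W)=P\widetilde W$.

Let $\xi=(\xi_{ac})$ be a row of $P$, and let $\zeta=(\zeta_{bd})$ be the corresponding row of $PW$. Regarded as scalar matrices, they satisfy $V_1^t\,\xi\,V_2=\zeta$. The matrix $\overline{V_1}$ is, up to a permutation of indices, a tensor product of the unitaries $\overline{w^{(k)}}$. It is therefore unitary, with adjoint $V_1^t$. Hence $\xi V_2=\overline{V_1}\,\zeta$. Since $\xi$ and $\zeta$ are scalar, we may transpose to get $V_2^t\xi^t=\zeta^tV_1^*$, that is,
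\[
V_2^t\,\xi^t\,V_1=\zeta^t .
\]
This says that $P\widetilde W=PW$. So $\tau(\widetilde W)=\tau(W)$. The entries of the matrices $V_i$ span $C(\Gamma,\Lambda)$, so $\tau$ is a trace.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
By Lemmas \ref{state} and \ref{trace}, $C(\Gamma,\Lambda)$ has a tracial state. Its generators are entries of unitary matrices, so they act boundedly in the GNS representation and generate a finite von Neumann algebra $\C$. By \eqref{r1} and \eqref{r2},
\[
\theta(g)=\sum_lw_{gl}\otimes l
\]
defines a unital $*$-homomorphism $\CC\Gamma\to\C\odot\CC\Lambda$. The map $\Phi$ of Definition \ref{qiso} is block diagonal with the unitary blocks $w^{(k)}$. It is therefore bijective, and
\[
\eta(l^\op)=\sum_gw_{gl}^*\otimes g^\op .
\]
By \eqref{r1}, $\eta(l^\op)^*=\eta((l^{-1})^\op)$. Thus $\theta$ is a quantum isomorphism, and Theorem \ref{homology} applies.
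\end{proof}

\section{Group algebras without involution}\label{involution}

Lemma \ref{fell} requires the second leg to be a $*$-representation. For residually finite groups this can be avoided. For a matrix $T$ over $\CC G$, let $\rk_G(T)$ be its von Neumann rank. We use two published theorems.
\begin{itemize}
\item[(a)] \cite{Ja} Let $N_1\supseteq N_2\supseteq\cdots$ be normal subgroups of $G$ with trivial intersection and sofic quotients. Then $\rk_{G/N_i}(T)\to\rk_G(T)$.
\item[(b)] \cite{BJ} Let $G$ be sofic and let $\sigma\colon G\to GL_m(\CC)$ be any representation. If $T^\sigma$ is obtained from $T$ by the substitution $g\mapsto\sigma(g)\otimes g$, then $\rk_G(T^\sigma)=m\rk_G(T)$.
\end{itemize}

\begin{thm}\label{morita}
Let $\Gamma$ and $\Lambda$ be countable residually finite groups. If the complex algebras $\CC\Gamma$ and $\CC\Lambda$ are Morita equivalent, then there is a $t>0$ with $\bet_n(\Gamma)=t\,\bet_n(\Lambda)$ for all $n\in\NN_0$. If the algebras are isomorphic, then one can take $t=1$.
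\end{thm}
\begin{proof}
Put $A=\CC\Gamma$ and $B=\CC\Lambda$, and let $\E$ be an invertible $B$-$A$-bimodule. As a left $B$-module, $\E\simeq B^kq$ for a non-zero idempotent $q\in M_k(B)$. The right action of $A$ is given by a unital homomorphism $\theta\colon A\to qM_k(B)q$. Put $R=B\odot A^\op$ and $\N=\L(\Lambda)\htens\L(\Gamma)^\op$, and identify $\N$ with $\L(\Lambda\times\Gamma)$ by inversion in $\Gamma$. Since $\E$ is projective over $B$, the analogue of \eqref{ss} collapses. Together with \eqref{ft} this gives
\[
\Tor_n^R(\N,\E)\simeq H_n(A,\N^kq)\simeq\Tor_n^{\CC\Gamma}(\N^kq,\CC),
\]
where $g\in\Gamma$ acts on $\N^kq$ by right multiplication with $\theta(g)\otimes g$.

For a matrix $T$ over $\CC\Gamma$, let $T^\theta$ be obtained by the substitution $g\mapsto\theta(g)\otimes g$. Choose a chain of finite quotients $Q_i$ of $\Lambda$ whose kernels have trivial intersection. Through $\theta$, the group $\Gamma$ acts on $\CC[Q_i]^kq$, a space of dimension $|Q_i|\rk_{Q_i}(q)$. By (b) and restriction to the finite index subgroup $\Gamma$,
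\[
\rk_{Q_i\times\Gamma}(T^\theta)=\rk_{Q_i}(q)\,\rk_\Gamma(T).
\]
Letting $i\to\infty$ and applying (a) on both sides gives
\begin{equation}\label{rank}
\rk_{\Lambda\times\Gamma}(T^\theta)=\rk_\Lambda(q)\,\rk_\Gamma(T).
\end{equation}

To pass from ranks to homology, take a free resolution of $\CC$ over $\CC\Gamma$, with differential $d$. Let $I$ and $J$ be finite sets of basis elements in degrees $n$ and $n+1$. Let $d_I$ and $d_J$ be the restrictions of $d$ to their spans, and let $d_{J,I}$ be $d_J$ with the coordinates in $I$ deleted. By (D1),
\[
\bet_n(\Gamma)=\sup_I\inf_J\big(|I|-\rk_\Gamma d_I-\rk_\Gamma d_J+\rk_\Gamma d_{J,I}\big).
\]
Indeed, the bracket is the dimension of the cycles supported in $I$, modulo those which are boundaries of chains supported in $J$. The same formula computes $\dim\Tor_n^{\CC\Gamma}(\N^kq,\CC)$, with $|I|$ replaced by $|I|\rk_\Lambda(q)$ and each matrix $T$ by $T^\theta$. So \eqref{rank} yields
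\[
\dim\Tor_n^R(\N,\E)=\rk_\Lambda(q)\,\bet_n(\Gamma).
\]
By symmetry this dimension also equals $\rk_\Gamma(p)\,\bet_n(\Lambda)$, where $p$ is an idempotent describing $\E$ as a right $A$-module. Both ranks are positive, and both equal $1$ when $\E$ comes from an isomorphism.
\end{proof}

\section{Relation to the Connes--Shlyakhtenko programme}\label{limits}

We end by showing that the hypotheses of Theorem \ref{main} are needed.

\begin{obs}
Discreteness cannot be dropped. An isomorphism $\L(\FF_2)\simeq\L(\FF_3)$, as constructed in \cite{OA}, gives a tracial coupling of $\CC\FF_2$ and $\CC\FF_3$ with $\C=\CC$. For this coupling $\H_A$ and $\H_B$ are even unitarily isomorphic as $R$-modules. Yet $\bet_1(\FF_2)=1$ and $\bet_1(\FF_3)=2$. Combined with Theorem \ref{main}, this shows that no discrete coupling of these algebras has $\tau(p)=\tau(q)$, whatever the coefficient algebra.
\end{obs}

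\begin{obs}
Finiteness of $\C$ cannot be dropped. There is a bi-Lipschitz bijection $f\colon\FF_2\to\FF_3$ \cite{Pa}. Apply the formula of Lemma \ref{state} to $u_{xy}=\delta_{f(x),y}$. The resulting matrix $(w_{gl})$ has finitely many non-zero entries in each row and column. It satisfies \eqref{r1} and \eqref{r2}, except for the equality of word lengths. It thus gives a map as in Definition \ref{qiso} with coefficients in $B(\ell^2(\FF_2))$.
\end{obs}

\begin{obs}
Outside the Hopf case, compatibility with the traces cannot be dropped. If the trace on $\CC^2$ has weights $t$ and $1-t$, then $\bet_0(\CC^2)=t^2+(1-t)^2$.
\end{obs}

We do not know whether Theorem \ref{morita} holds without residual finiteness, or for quantum groups.

\end{document}
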